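\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{example}{Example}
\def\eps{\varepsilon}
\def\real{\mathbb{R}}
\def\scrR{\mathscr{R}}
\def\htheta{\hat\theta}
\def\hj{{\hat\jmath}}
\def\lam{\lambda}
\newcommand{\pf}[1]{\medskip\noindent\textsc{Proof of #1.}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\centerline{\bf\large ADAPTIVE RATIO OPTIMALITY}
\centerline{\bf\large FOR ARBITRARY ESTIMATORS}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Given $M$ estimators of a normal mean vector, all computed from the same observation, can one do as well as an oracle who picks the one with the smallest loss? We answer this question with no condition on the form of the estimators and no dependence on the dimension. Let $R_q$ be the $L_q$ norm of the oracle's error at the true mean, and let $N$ bound $M$, $R_q$ and $1/\eps$. We prove that there is a selection rule with risk at most $R_2^2+\eps(R_q^2+q)$ as soon as $q\ge C_\eps\log^2N$. Thus, strong adaptive ratio optimality follows from a tail bound on the oracle loss alone. Continuity is not needed, and no single estimator has to be reliable. The order $\log^2N$ cannot be reduced. For adaptation up to a constant factor, we show that the critical moment is the fourth. If $q>4$, the minimax risk of a union of $M$ arbitrary parameter sets is bounded in terms of $M$ and the $L_q$ minimax risks of the pieces. If $q<4$, there are two sets whose $L_q$ minimax risks tend to zero while the minimax risk of their union tends to infinity.
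\end{abstract}

\section{Introduction}

Suppose that we observe $X\sim N(\theta,I_n)$ and wish to estimate $\theta\in\real^n$ under the squared loss. Most methods produce a list of estimates $t_1(X),\ldots,t_M(X)$, indexed by a threshold level, a model size, a rank or a stopping time. The choice among them has to be made with the same observation $X$.

For threshold estimators, this choice has been made by Stein's unbiased risk estimate (SURE) \cite{DJ95}, by complexity penalties \cite{BM01} and by control of the false discovery rate (FDR) \cite{ABDJ06}, mostly with the aim of adaptive minimaxity. Jiang and Zhang \cite{JZ13} worked with a more demanding criterion. A data-driven index $\hj$ has \emph{strong adaptive ratio optimality} in classes $\Theta_n^*$ if
\begin{equation}\label{ratio}
\sup_{\theta\in\Theta^*_n}\frac{E_\theta\|t_\hj(X)-\theta\|^2}{E_\theta\min_j\|t_j(X)-\theta\|^2}\to1 .
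\end{equation}
Here the competitor knows both the true mean and the realized noise. They proved (\ref{ratio}) for soft thresholding at the FDR level when the oracle risk is of larger order than $\log n$ and of smaller order than $n$. Their proof applies Gaussian concentration to Lipschitz threshold functions, and they left open its extension to hard thresholding.

General results on the choice among estimators also rely on their form. Linear and affine estimators are well understood \cite{Li87,Kneip94,LB06,DS12,Bellec18,Peng26}. Bellec and Zhang \cite{BZ21} proved oracle inequalities for Lipschitz estimators tuned by SURE, with a remainder that can be a power of $n$. Baraud, Giraud and Huet \cite{BGH14} allowed arbitrary estimators. Their bound has a leading constant greater than one and an extra term, which measures how well the estimators are approximated by prescribed linear spaces of small dimension. Aggregation by sample splitting \cite{Nem00,Yang00,Tsy03} and the coupled bootstrap \cite{OLT21} also allow arbitrary estimators, but they evaluate them on noisier data. The risk of a general estimator at one noise level gives little control of its risk at a higher one.

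This raises the question of what ratio optimality actually requires. Is it a consequence of linearity, continuity or sparsity, or is it available for every list of estimators?

Our main result is that it is available for every list, at every $\theta$ where the oracle loss has a moderately light tail and the oracle risk is above a squared logarithm. The condition concerns only the minimum loss, and only at the true $\theta$. The individual estimators may be discontinuous, and each of them may fail with probability close to one. The size of the oracle risk is unknown, and the dimension $n$ does not enter the bound. We also prove that the squared logarithm is necessary.

A second question is whether a tail condition is needed if one only asks for the right rate. In its simplest form, it asks whether a mean that can be estimated well on each of two sets can be estimated well on their union. For linear functionals, unions are known to be harder than their pieces \cite{CL04}. For the whole vector under the squared loss, experience with aggregation suggests that they are not. We show that this is false in general, and we locate the boundary: more than four moments of the error suffice, and fewer than four do not.

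The difficulty in these results is that no part of the data can be set aside, since the estimators are only known to work on samples with the right noise level. A withheld part could be replaced if one had a pilot estimate independent of it, but finding a pilot is the original problem. We break this circle by letting every candidate value of $\theta$ fill in the withheld part by itself. The candidates that the list then reproduces form a random set whose local covering numbers are at most $2M$, whatever the dimension. On this set we use tests in the manner of Le Cam \cite{LeCam73} and Birg\'e \cite{Birge06}, compared across scales in the manner of Lepski \cite{Lepski90}. The fourth moment theorem needs a different argument, which shifts the observation along the line through two posterior draws. It says in effect that reliable list decoding implies reliable unique decoding. A result of that type for linear codes on discrete channels, with a slight reduction of the noise level, was proved in \cite{PSW24}.

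Section \ref{main} states the results on ratio optimality, adaptive minimaxity and the critical moment. Section \ref{analysis} presents the four lemmas on which they rest. Section \ref{oracle} gives a more general oracle inequality, and Section \ref{discussion} discusses limitations. All proofs are in the Appendix.

\section{Main results}\label{main}

Let $X\sim N(\theta,I_n)$ under $P_\theta$. A \emph{list} is a collection of $M\ge2$ Borel maps $t_1,\ldots,t_M$ from $\real^n$ to $\real^n$. The error of the oracle and its $L_q$ norm are
\begin{equation}
L(\theta,x)=\min_{j\le M}\|t_j(x)-\theta\|,\qquad
R_q(\theta)=\big\{E_\theta L^q(\theta,X)\big\}^{1/q}.
\end{equation}
Thus $R_2^2(\theta)$ is the denominator in (\ref{ratio}). A \emph{selection rule} is an index $\hj\in\{1,\ldots,M\}$ which depends on $X$ and possibly on independent randomization.

We denote by $\|\cdot\|$ the Euclidean norm, by $\varphi$ the standard normal density in the relevant dimension, and by $\Phi$ the $N(0,1)$ distribution function. We write $x\vee y=\max(x,y)$, and $a_n\ll b_n$ for $a_n=o(b_n)$. The letter $C$ denotes a numerical constant which may change from line to line, with subscripts showing any dependence on parameters.

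\subsection{Strong adaptive ratio optimality}

\begin{thm}\label{th-select}
There is a numerical constant $C$ with the following property. Let $0<\eps<1$, $N\ge M\vee\eps^{-1}$ and $q\ge C\eps^{-12}\log^2N$. For every $n$ and every list of $M$ estimators, there exists a selection rule $\hj$ such that
\begin{equation}\label{select}
E_\theta\|t_\hj(X)-\theta\|^2\le E_\theta\min_{j\le M}\|t_j(X)-\theta\|^2+\eps\big\{R_q^2(\theta)+q\big\}
\end{equation}
simultaneously for all $\theta\in\real^n$ with $R_q(\theta)\le N\sqrt q$.
\end{thm}

The restriction $R_q\le N\sqrt q$ is mild, as $N$ enters only through its logarithm. If $X$ itself is in the list, then $R_q^2\le n+q$, so that (\ref{select}) holds on all of $\real^n$ when $N\ge n$.

Let $M_n\le N_n\to\infty$ and $q_n\gg\log^2N_n$. Letting $\eps\to0$ slowly, we obtain the strong adaptive ratio optimality (\ref{ratio}) in the classes
\begin{equation}
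\Theta_n^*=\Big\{\theta:\ R_{q_n}^2(\theta)+q_n\le KR_2^2(\theta),\ \ R_2(\theta)\le N_n\Big\}
\end{equation}
for every fixed $K$. Since $K$ is arbitrary, a tail bound of the right order yields optimality to the exact constant. Moreover, the selected loss is never below the oracle loss. Hence their difference is $o(R_2^2)$ in $L_1$, and the rule is nearly optimal for the realized data.

\begin{example}\label{ex-hard}
Let $h_\lam(x)=xI\{|x|>\lam\}$ act on each coordinate. As $\lam$ varies, $h_\lam(X)$ takes at most $n+1$ values. For this list and $n\ge2$, we show in the Appendix that $R_q^2\le C(R_2^2+q\log n)$ for all $\theta$ and $q\ge2$. Hence, for each $\eps>0$ there is a data-driven level $\hat\lam$ with
\[
E_\theta\|h_{\hat\lam}(X)-\theta\|^2\le(1+\eps)E_\theta\inf_{\lam\ge0}\|h_\lam(X)-\theta\|^2+C_\eps\log^3n,\qquad\theta\in\real^n .
\]
Thus (\ref{ratio}) is attainable for hard thresholding, for sparse and dense signals alike, when the oracle risk is of larger order than $\log^3n$.
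\end{example}

\begin{example}\label{ex-subset}
Let $n\ge2$ and let $\theta$ lie in the column space of an arbitrary $n\times d$ design matrix. Let $S_k$ be the set of linear combinations of at most $k$ columns, and $t_k(X)$ a point of $S_k$ nearest to $X$, $0\le k\le\min(n,d)$. For each $\eps>0$, the size of the best subset can be chosen so that, for all such $\theta$,
\[
E_\theta\|t_{\hat k}(X)-\theta\|^2\le E_\theta\min_k\|t_k(X)-\theta\|^2+\eps\psi(\theta)+C_\eps\log^2n,
\]
where $\psi(\theta)=\min_k\{\mathrm{dist}^2(\theta,S_k)+k\log(ed/k)\}$ is the usual sparse rate.
\end{example}

The next theorem, with $p=2$, shows that $\log^2N$ cannot be replaced by a quantity of smaller order in Theorem \ref{th-select}. This is so even for bounded oracle loss and for estimators outside the list. General $p$ is used in Section \ref{oracle}.

\begin{thm}\label{th-log2}
For every $A>0$ there exist $c>0$ and $M_0$ with the following property. If $M\ge M_0$, $2\le p\le q$ and $pq\le A\log^2M$, then there are a dimension $n$, a finite set $\Theta\subset\real^n$ and a list of $M$ estimators, with $L\le\log M$ on $\Theta\times\real^n$, such that every estimator $\htheta$ satisfies
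\[
E_\theta\|\htheta-\theta\|^2\ge R_p^2(\theta)+c\big\{R_q^2(\theta)+q\big\}\quad\hbox{for some }\theta\in\Theta .
\]
\end{thm}

\subsection{Adaptive minimaxity in arbitrary classes}

For $\Theta\subset\real^n$, define
\[
\scrR_q(\Theta)=\inf_{\htheta}\sup_{\theta\in\Theta}\big(E_\theta\|\htheta-\theta\|^q\big)^{2/q},\qquad\scrR(\Theta)=\scrR_2(\Theta).
\]

\begin{thm}\label{th-minimax}
There is a numerical constant $C$ with the following property. Let $0<\eps<1$, $N\ge M\vee\eps^{-1}$ and $q\ge C\eps^{-6}\log^2N$. For any sets $\Theta_1,\ldots,\Theta_M\subset\real^n$ with $\scrR_q(\Theta_j)\le N$, there exists an estimator $\htheta$ such that
\[
\sup_{\theta\in\Theta_j}E_\theta\|\htheta-\theta\|^2\le\scrR(\Theta_j)+2\eps\big\{\scrR_q(\Theta_j)+q\big\},\qquad j=1,\ldots,M.
\]
\end{thm}

Thus, as $N\to\infty$, exact adaptive minimaxity follows from the nonadaptive rate bounds $\scrR_q(\Theta_j)+q=O(\scrR(\Theta_j))$ with some $q\gg\log^2N$. The minimax constants need not be known. For star-shaped classes, the minimax risk is stable under a change of the noise level, and such a conclusion can be reached by sample splitting. Theorem \ref{th-minimax} requires no geometry.

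\subsection{Rate adaptation and the fourth moment}

Far fewer moments are needed if a constant factor is tolerated.

\begin{thm}\label{th-four}
Let $q>4$ and $2<\gamma<q/2$. For every $n$, every $\Theta\subset\real^n$ and every list of $M$ estimators,
\begin{equation}\label{four}
\scrR(\Theta)\le C_{q,\gamma}M^{2/\gamma}\Big\{\sup_{\theta\in\Theta}R_q^2(\theta)+1\Big\}.
\end{equation}
In particular, for arbitrary sets $\Theta_1,\ldots,\Theta_M\subset\real^n$,
\begin{equation}\label{union}
\scrR(\Theta_1\cup\cdots\cup\Theta_M)\le C_{q,\gamma}M^{2/\gamma}\Big\{\max_{j\le M}\scrR_q(\Theta_j)+1\Big\}.
\end{equation}
\end{thm}

A selection rule also attains (\ref{four}), since the member of the list nearest to any $\htheta$ has error at most $2\|\htheta-\theta\|+L$. The number four cannot be lowered, and a power of $M$ cannot be avoided.

\begin{thm}\label{th-fail}
(i) Let $2\le q<4$. There exist $\Theta_{n,1},\Theta_{n,2}\subset\real^n$ such that, as $n\to\infty$,
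\[
\scrR_q(\Theta_{n,1})\to0,\qquad\scrR_q(\Theta_{n,2})\to0,\qquad\scrR(\Theta_{n,1}\cup\Theta_{n,2})\to\infty .
\]
(ii) Let $M\ge2$ be a power of two. There exist $\Theta_{n,1},\ldots,\Theta_{n,M}\subset\real^n$ such that $\scrR(\cup_j\Theta_{n,j})\to\infty$ and, for all large $n$ and all $q\ge2$,
\[
\scrR\big(\cup_j\Theta_{n,j}\big)\ge\frac{\log M}{Cq}\,M^{1/(2q)}\max_{j\le M}\scrR_q(\Theta_{n,j}).
\]
\end{thm}

The sets in (i) are the even and odd vertices of a cube. With $q=2$, they show that no inequality of the form
\[
E_\theta\|\htheta-\theta\|^2\le A\min_{j=1,2}E_\theta\|t_j(X)-\theta\|^2+B
\]
can be achieved for all pairs of estimators in all dimensions, however large the constants $A$ and $B$ are. Some control of the tail is therefore indispensable in Theorem \ref{th-select}.

\section{Analysis of the posterior distribution}\label{analysis}

Our upper bounds are proved for the Bayes risk of an arbitrary prior $\pi$ with finite support. If $\theta$ and $\theta'$ are independent draws from the posterior, then $(\theta,X)$ and $(\theta',X)$ have the same law, and the Bayes risk is $E\|\theta-\theta'\|^2/2$. The task is therefore to show that two posterior draws are close.

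\subsection{Reduction to finite priors}

The following is a standard form of the minimax theorem. It applies when ``rule'' means estimator, and also when it means selection rule for a given list.

\begin{lem}\label{lm-minimax}
Let $\Theta\subset\real^n$ and $b:\Theta\to[0,\infty)$. Suppose that for every finitely supported prior $\pi$ on $\Theta$, some rule has average risk at most $\int b\,d\pi$. Then some rule has risk at most $b(\theta)$ for all $\theta\in\Theta$.
\end{lem}

\subsection{A locally finite net}

Embed the observation in the process $W_s=s\theta+B_s$, $0\le s\le1$, where $B$ is a standard Brownian motion in $\real^n$ and $W_1=X$. Since $X$ is sufficient, this does not change the posterior.

Let $\Theta$ be finite, $0<\sigma<1$ and $r,D>0$. We withhold the increment of $W$ after time $1-\sigma$, and let each $a\in\Theta$ simulate it as if $a$ were the truth. Define
\begin{equation}\label{good}
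\begin{split}
\beta(a)&=\int I\big\{L(a,W_{1-\sigma}+\sigma a+\sqrt\sigma z)>r\big\}\varphi(z)\,dz,\\
G&=\big\{a\in\Theta:\ \beta(a)\le e^{-\sigma D^2}/4\big\}.
\end{split}
\end{equation}
Let $\mathcal N$ be a maximal subset of $G$ with pairwise distances greater than $2r$, chosen greedily in a fixed order. Both $G$ and $\mathcal N$ are functions of $W_{1-\sigma}$, and each point of $G$ is within $2r$ of $\mathcal N$.

\begin{lem}\label{lm-net}
(i) For $\theta\in\Theta$, $P_\theta\{\theta\notin G\}\le4e^{\sigma D^2}P_\theta\{L(\theta,X)>r\}$.

(ii) Every closed ball of radius $D$ contains at most $2M$ points of $\mathcal N$.
\end{lem}

The net may have a huge number of distant points, so it does not locate $\theta$. Local finiteness will be enough.

\subsection{Restoring the noise level}

Let $\tau=\kappa\sigma$ with $0<\kappa<1$. For $a\in\real^n$, stretch the increment over $[1-\sigma,1-\tau]$ around its value predicted by $a$:
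\begin{equation}\label{stretch}
X^a=W_{1-\sigma}+\sigma a+\frac{W_{1-\tau}-W_{1-\sigma}-(\sigma-\tau)a}{\sqrt{1-\kappa}} .
\end{equation}
This does not use the increment after time $1-\tau$, which remains available for validation. When $a$ is near $\theta$, the list performs on $X^a$ almost as it does on $X$.

\begin{lem}\label{lm-stretch}
Let $p\ge2$, $q\ge p\vee4$ and $0<\eps\le1/2$. If $a$ is a function of $W_{1-\sigma}$ with $\kappa^2\sigma\|a-\theta\|^2\le p\eps^2$, then
\[
E_\theta L^2(\theta,X^a)\le R_p^2(\theta)+3\eps R_q^2(\theta).
\]
\end{lem}

\subsection{Distant posterior draws}

\begin{lem}\label{lm-shift}
Let $\pi$ be a finitely supported prior, $0<\rho\le D$ and $H\ge1$. Let $\delta=P\{L(\theta,X)>\rho\}$ with $\theta\sim\pi$, and $K=\exp(4\rho H/D+2H^2/D^2)$. Then two posterior draws satisfy
\[
P\big\{D<\|\theta-\theta'\|\le2D\big\}\le CMK\big(e^{-H/2}+He^{H/2}\delta\big).
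\]
\end{lem}

With $e^{-H}=\delta$ and bounded $K$, the right-hand side is of order $M\sqrt\delta$ up to a logarithm. The square root halves the number of moments, which explains the critical value $q=4$.

\section{An oracle inequality}\label{oracle}

Theorems \ref{th-select} and \ref{th-minimax} are derived from the following inequality. It allows a trade between the moment in the leading term and the moment in the remainder.

\begin{thm}\label{th-oracle}
There is a numerical constant $C$ with the following property. Let $0<\eps<1$, $N\ge M\vee\eps^{-1}$, $2\le p\le q<\infty$ and
\begin{equation}\label{pq}
pq\ge C\eps^{-6}\log^2N.
\end{equation}
For every $n$ and every list of $M$ estimators, there exists an estimator $\htheta$ such that
\begin{equation}\label{oi}
E_\theta\|\htheta-\theta\|^2\le R_p^2(\theta)+\eps\big\{R_q^2(\theta)+q\big\}
\end{equation}
simultaneously for all $\theta\in\real^n$ with $R_q(\theta)\le N\sqrt q$.
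\end{thm}

Together with Theorem \ref{th-log2}, this gives a necessary and sufficient condition. When $N=M\to\infty$, inequality (\ref{oi}) can be achieved for all lists with $\eps\to0$ if and only if $pq\gg\log^2M$. The case $p=q$ has a remainder of the order familiar from the aggregation of fixed vectors.

\begin{cor}\label{cor-1}
Let $0<\eps<1$, $N\ge M\vee\eps^{-1}$ and $q=C\eps^{-3}\log N$ with a sufficiently large numerical $C$. For every list of $M$ estimators, there exists $\htheta$ such that
\[
E_\theta\|\htheta-\theta\|^2\le(1+\eps)R_q^2(\theta)+C\eps^{-2}\log N\quad\hbox{whenever }R_q(\theta)\le N\sqrt q .
\]
\end{cor}

\section{Discussion}\label{discussion}

Our theorems describe what is statistically possible. The rules come from Lemma \ref{lm-minimax}. They depend on the maps $t_j$, not only on the values $t_j(X)$, and we do not know an efficient way to compute them. The powers of $\eps$ have not been optimized. For a particular list, an explicit rule may also work at much smaller risks, as the FDR rule does for soft thresholding \cite{JZ13}. Theorem \ref{th-log2} shows that this has to use the structure of the list.

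Three questions are left open. The first is the endpoint $q=4$ in Theorem \ref{th-four}. The second is whether the restriction $R_q\le N\sqrt q$ can be dropped. The third is how fast the minimax risk of the union in Theorem \ref{th-fail} (i) can grow. For $q=2$, our example reaches $(\log n)^{1/2-\eta}$ for any $\eta>0$.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

\pf{Lemma \ref{lm-minimax}}
Identify a selection rule with its vector $w(x)$ of selection probabilities. In both cases, the rules form a convex set and the risk is a convex function of the rule.

Let $F\subset\Theta$ be finite, and let $S$ be the set of vectors in $\real^F$ which dominate the risk of some rule on $F$. It is convex and closed under increase of coordinates. It is nonempty by the hypothesis. If $b|_F$ were outside the closure of $S$, separation would give a probability vector $\pi$ with $\int b\,d\pi<\inf_{v\in S}\int v\,d\pi$. As $S\subset[0,\infty)^F$, this persists when a small mass is added at every point of $F$, which contradicts the hypothesis. Hence, for each $\eta>0$, some rule has risk at most $b+\eta$ on $F$.

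Fix $\theta_0\in\Theta$. Let $\mathcal K_{\theta,\eta}$ be the set of rules in $L_2(P_{\theta_0})$ with risk at most $b(\theta)+\eta$ at $\theta$. These sets are convex. They are closed by Fatou's lemma and the equivalence of the measures $P_\theta$, so they are weakly closed. They have the finite intersection property, and $\mathcal K_{\theta_0,1}$ is bounded and hence weakly compact. Thus, they have a common point. \eop

\pf{Lemma \ref{lm-net}}
(i) This is Markov's inequality, since $E_\theta\beta(\theta)=P_\theta\{L(\theta,X)>r\}$.

(ii) Fix $W_{1-\sigma}$ and let $Q_a=N(W_{1-\sigma}+\sigma a,\sigma I_n)$. Let $c$ be the center of the ball, and let $a\in\mathcal N$ with $\|a-c\|\le D$. Since $\int(dQ_c/dQ_a)^2dQ_a=e^{\sigma\|a-c\|^2}$, the Cauchy--Schwarz inequality gives
\[
Q_c\{x:L(a,x)>r\}\le\big\{e^{\sigma D^2}\beta(a)\big\}^{1/2}\le1/2 .
\]
On the other hand, each $t_j(x)$ is within $r$ of at most one point of $\mathcal N$. Hence $\sum_{a\in\mathcal N}I\{L(a,x)\le r\}\le M$ for all $x$. Integration with respect to $Q_c$ proves the claim. \eop

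\pf{Lemma \ref{lm-stretch}}
Given $W_{1-\sigma}$, both $X^a$ and $X$ are normal with covariance $\sigma I_n$, and their means differ by $\sigma(1-\sqrt{1-\kappa})(a-\theta)$. The squared norm of this difference, divided by $\sigma$, is at most $p\eps^2$. Thus $E_\theta L^2(\theta,X^a)=E_\theta\{L^2(\theta,X)\Lambda\}$, where the conditional likelihood ratio $\Lambda$ satisfies $E_\theta\Lambda=1$ and
\[
E_\theta\Lambda^s\le\exp\{s(s-1)p\eps^2/2\},\qquad s\ge1.
\]
For $p\ge4$, H\"older's inequality with $s=p/(p-2)$ gives the bound $R_p^2e^{p\eps^2/(p-2)}\le R_p^2e^{2\eps^2}\le(1+3\eps)R_p^2$. For $p\le4$,
\[
E_\theta L^2\Lambda=R_2^2+E_\theta L^2(\Lambda-1)\le R_2^2+R_4^2\big(e^{4\eps^2}-1\big)^{1/2}\le R_p^2+3\eps R_q^2 .
\]
This covers both cases. \eop

\pf{Lemma \ref{lm-shift}}
Let $a,b,c$ range over the support of $\pi$. Define the following functions of $x$:
\[
p_a=\pi_a\varphi(x-a),\qquad f=\sum_ap_a,\qquad T=\sum_ap_aI\{L(a,x)>\rho\},
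\]
\[
F_a=\sum_{\|c-a\|\le2\rho}p_c,\qquad w_a=\frac{p_a}{F_a},\qquad
\nu_a=\sum_{\|c-a\|\le4D}w_c\min\Big(1,\frac{F_c}{F_a}\Big).
\]
Then $\int f=1$ and $\int T=\delta$. One may think of $F_a$ as the posterior weight of the cluster around $a$, and of $\nu_a$ as its rank among nearby clusters.

\textsc{Step 1: counting.} Points within $\rho$ of the same $t_j(x)$ are within $2\rho$ of each other, so their weights $w_a$ sum to at most one. Hence
\begin{equation}\label{count0}
\sum_aw_aI\{L(a,x)\le\rho\}\le M.
\end{equation}
It follows that $\nu_a\le M+T/F_a$, so that $\nu_a\ge2M$ implies $F_a\le T/M$. We write $p_a=w_aF_a$ for the points with $L(a,x)\le\rho$ and use (\ref{count0}) again. The other points have total mass $T$. This gives
\begin{equation}\label{count1}
\sum_ap_aI\{\nu_a\ge2M\}\le2T .
\end{equation}
Moreover, for each $a$ and $y>0$,
\begin{equation}\label{count2}
\sum_{\|b-a\|\le2D}w_bI\{\nu_b\le y\}\le y .
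\end{equation}
Indeed, among the points counted in (\ref{count2}), let $b_0$ have the smallest $F_b$. All these points are within $4D$ of $b_0$, so the sum is at most $\nu_{b_0}\le y$.

\textsc{Step 2: shifting.} Fix $a,b$ with $D<\|a-b\|\le2D$, and put
\[
g^-=\min(p_aw_b,p_bw_a),\qquad g^+=\max(p_aw_b,p_bw_a),\qquad\nu=\nu_a\vee\nu_b .
\]
Let $u=(a-b)/\|a-b\|^2$. When $x$ is replaced by $x+su$, each $\log(p_c/p_{c'})$ changes by at most $|s|\,\|c-c'\|/D$. Hence $\log w_a$ and $\log w_b$ change by at most $2\rho|s|/D$, and $\log\nu$ changes by at most $6|s|$. With $\zeta=\langle(a+b)/2-x,u\rangle$, the changes in $\log p_a$ and $\log p_b$ are $s\zeta\pm s/2-s^2\|u\|^2/2$.

Given $x$, choose the sign of $s$ so that $s\zeta\ge0$. For $|s|\le2H$, both $p_aw_b$ and $p_bw_a$ are then multiplied by at least $e^{-|s|/2}/K$, and one of them by at least $e^{|s|/2}/K$. Therefore
\begin{equation}\label{move}
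g^-(x)\le Ke^{|s|/2}g^-(x+su),\qquad g^-(x)\le Ke^{-|s|/2}g^+(x+su).
\end{equation}
Suppose that $\nu(x)<4M$. If $\nu(x+su)\le4M$ at $|s|=H$, we use the second inequality there. Otherwise, $\nu(x+s_0u)=4M$ for some $s_0$ of the chosen sign with $|s_0|\le H$. Then $2M\le\nu\le8M$ for $|s_0|\le|s|\le|s_0|+1/10$, and we average the first inequality over this interval. Thus, for every $x$,
\begin{align*}
(g^-I\{\nu<4M\})(x)\le{}&Ke^{-H/2}\sum_{\pm}(g^+I\{\nu\le4M\})(x\pm Hu)\\
&+11Ke^{H/2}\int_{-2H}^{2H}(g^-I\{2M\le\nu\le8M\})(x+su)\,ds .
\end{align*}
Integration in $x$ yields
\begin{equation}\label{pair-int}
\begin{split}
\int g^-I\{\nu<4M\}\le{}&2Ke^{-H/2}\int g^+I\{\nu\le4M\}\\
&+44KHe^{H/2}\int g^-I\{2M\le\nu\le8M\}.
\end{split}
\end{equation}

\textsc{Step 3: summation.} Let $\sum$ run over the ordered pairs with $D<\|a-b\|\le2D$. By symmetry, (\ref{count1}) and (\ref{count2}),
\begin{align*}
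\sum g^+I\{\nu\le4M\}&\le2\sum p_aw_bI\{\nu_b\le4M\}\le8Mf,\\
\sum g^-I\{2M\le\nu\le8M\}&\le2\sum p_aI\{\nu_a\ge2M\}\,w_bI\{\nu_b\le8M\}\le32MT .
\end{align*}
The probability in the lemma is $\sum\int p_ap_b/f$. The part with $\nu\ge4M$ is at most $4\delta$ by (\ref{count1}). For the remaining part, we use $p_ap_b/f\le g^-$, (\ref{pair-int}) and the two bounds above. \eop

\pf{Theorem \ref{th-oracle}}
It suffices to prove (\ref{oi}) with $C\eps$ in place of $\eps$. After changing $\eps$ and $N$ by numerical factors, we may assume that $\eps=2^{-m}\ge1/N$ for an integer $m\ge1$, and that $\ell=\log N\ge4$. By Lemma \ref{lm-minimax}, it suffices to bound the Bayes risk of a prior on a finite set $\Theta$ on which $R_q\le N\sqrt q$.

\textsc{Step 1: scales.} For integers $k\ge0$, define
\[
r_k=e^42^k\sqrt q,\qquad\omega_k=1+\frac k\ell,\qquad
\sigma_k=\frac{\omega_kq\eps^2}{144r_k^2},\qquad\tau_k=\frac{18\omega_k\ell}{\eps r_k^2}.
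\]
Then $\sigma_k<1$, and $\tau_k$ decreases in $k$. The ratio $\kappa=\tau_k/\sigma_k=2592\,\ell/(\eps^3q)$ does not depend on $k$. Since $q\ge\sqrt{pq}$, a large constant in (\ref{pq}) ensures that
\begin{equation}\label{consts}
\kappa\le1/2,\qquad\kappa^2q\le p,\qquad q\ge\eps^{-3}.
\end{equation}
Let $G_k$ and $\mathcal N_k$ be the sets in Lemma \ref{lm-net} for $\sigma=\sigma_k$, $r=r_k$ and $D=12r_{k+m}$, so that $\sigma D^2=\omega_kq$. For $\theta\in G_k$, let $a_k(\theta)$ be the first point of $\mathcal N_k$ within $2r_k$ of $\theta$. Let $X^a_k$ be given by (\ref{stretch}) with $\sigma_k$ and $\tau_k$, and put
\[
\mathcal D_k(a)=\big\{a,t_1(X_k^a),\ldots,t_M(X_k^a)\big\}.
\]

Let $k_\theta$ be the smallest $k\ge0$ with $R_q(\theta)\le2^k\sqrt q$. Then $k_\theta\le2\ell$ and
\begin{equation}\label{rk}
r_{k_\theta}^2\le C\{R_q^2(\theta)+q\}.
\end{equation}
For $i\ge0$ we have $\omega_{k_\theta+i}\le3+i/4$. Hence Lemma \ref{lm-net} (i) and Markov's inequality give
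\begin{equation}\label{notgood}
P_\theta\{\theta\notin G_{k_\theta+i}\}\le4e^{(3+i/4)q}e^{-4q}2^{-iq}\le4e^{-q}e^{-0.4iq}.
\end{equation}

\textsc{Step 2: residuals.} Let $k=k_\theta$. If $\theta\in G_k$, let $c_\theta$ be the first point of $\mathcal D_k(a_k(\theta))$ nearest to $\theta$, and put $e_\theta=\theta-c_\theta$. Otherwise put $e_\theta=0$. In both cases $\|e_\theta\|\le2r_k$. By (\ref{consts}) and $\omega_k\le3$, we have $\kappa^2\sigma_k(2r_k)^2\le p\eps^2$. Apply Lemma \ref{lm-stretch} with $a=a_k(\theta)$ when $\theta\in G_k$, and $a=\theta$ otherwise. This gives
\begin{equation}\label{resid}
E_\theta\|e_\theta\|^2\le R_p^2(\theta)+3\eps R_q^2(\theta).
\end{equation}

\textsc{Step 3: tests.} For $k\ge k_\theta$, let $\mathcal C_k(\theta)$ be the union of the sets $\mathcal D_i(a)$ over
\[
0\vee(k-m)\le i\le k,\qquad a\in\mathcal N_i,\qquad\|a-\theta\|\le12r_k .
\]
Since $r_k\le r_{i+m}$, Lemma \ref{lm-net} (ii) shows that $\mathcal C_k(\theta)$ has at most $2M(M+1)(m+1)\le N^4$ points. As $\tau_i\ge\tau_k$, it is determined by the path of $W$ up to time $1-\tau_k$. Under $P_\theta$, it is therefore independent of
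\[
V_k=(W_1-W_{1-\tau_k})/\tau_k\sim N(\theta,I_n/\tau_k).
\]
We say that $\theta$ \emph{passes at scale} $k$ if $\theta\in G_{k_\theta\vee(k-m)}$ and
\begin{equation}\label{test}
\langle V_k-\theta,c'-c\rangle\le\|c'-c\|^2/4+\eps r_k^2\quad\hbox{for all }c,c'\in\mathcal C_k(\theta).
\end{equation}
The quadratic term plays the same role as in $Q$-aggregation \cite{DRZ12}. The right-hand side of (\ref{test}) is at least $\sqrt\eps\,r_k\|c'-c\|$. By the union bound, (\ref{test}) fails with $P_\theta$-probability at most
\[
N^8\exp(-\tau_k\eps r_k^2/2)=N^8e^{-9(\ell+k)}\le\eps e^{-9k}.
\]
Let $S_\theta=\sum_{k\ge k_\theta}r_k^2I\{\theta\hbox{ does not pass at scale }k\}$. The last bound, (\ref{notgood}) and $q\ge\eps^{-3}\ge8$ give
\begin{equation}\label{slack}
E_\theta S_\theta\le\eps\sum_{k\ge0}r_k^2e^{-9k}+C\eps^{-2}r_{k_\theta}^2e^{-q}\sum_{i\ge0}4^ie^{-0.4iq}\le C\eps r_{k_\theta}^2 .
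\end{equation}

\textsc{Step 4: pairs.} We claim that for every path $W$ and all $\theta,\theta'\in\Theta$,
\begin{equation}\label{pairs}
\|\theta-\theta'\|^2\le\|e_\theta-e_{\theta'}\|^2+44\eps\big(r_{k_\theta}^2+r_{k_{\theta'}}^2\big)+100(S_\theta+S_{\theta'}).
\end{equation}
Let $k^*=k_\theta\vee k_{\theta'}$, and let $k$ be the smallest integer with $k\ge k^*$ and $\|\theta-\theta'\|\le10r_k$. If either point does not pass at scale $k$, then (\ref{pairs}) is immediate. Suppose that both pass.

Put $c=c_\theta$ if $k_\theta\ge k-m$, and $c=a_{k-m}(\theta)$ otherwise. Define $c'$ in the same way for $\theta'$. The net points used for $c$ and $c'$ are within $2r_k$ of $\theta$ and $\theta'$ respectively, and hence within $12r_k$ of both. Thus $c,c'\in\mathcal C_k(\theta)\cap\mathcal C_k(\theta')$. We add (\ref{test}) for $(\theta,c,c')$ and for $(\theta',c',c)$. The vector $V_k$ cancels, and
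\[
\langle\theta-\theta',c-c'\rangle\le\|c-c'\|^2/2+2\eps r_k^2 .
\]
Equivalently,
\begin{equation}\label{contract}
\|\theta-\theta'\|^2\le\|(\theta-c)-(\theta'-c')\|^2+4\eps r_k^2 .
\end{equation}
The right-hand side is at most $18r_k^2$. If $k>k^*$, the minimality of $k$ gives $\|\theta-\theta'\|^2>25r_k^2$, a contradiction. Hence $k=k^*$, say $k=k_{\theta'}$, and $\theta'-c'=e_{\theta'}$. Now either $\theta-c=e_\theta$, or both of these vectors have norm at most $2r_{k-m}=2\eps r_k$. Since $\|e_\theta-e_{\theta'}\|\le4r_k$, the right-hand side of (\ref{contract}) is at most
\[
\big(\|e_\theta-e_{\theta'}\|+4\eps r_k\big)^2+4\eps r_k^2\le\|e_\theta-e_{\theta'}\|^2+44\eps r_k^2 .
\]
This proves (\ref{pairs}).

Finally, let $\theta,\theta'$ be independent posterior draws given $W$. Then $e_\theta$ and $e_{\theta'}$ are conditionally independent with the same law, so that $E\|e_\theta-e_{\theta'}\|^2\le2E\|e_\theta\|^2$. By (\ref{pairs}), (\ref{rk}), (\ref{resid}) and (\ref{slack}), the Bayes risk is
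\[
\tfrac12E\|\theta-\theta'\|^2\le E\big[R_p^2(\theta)+C\eps\{R_q^2(\theta)+q\}\big],
\]
as required. \eop

\pf{Theorem \ref{th-select}}
Fix a finitely supported prior on $\{R_q\le N\sqrt q\}$, and put $B=ER_q^2(\theta)+q$. Let $J=J(\theta,X)$ be the first index attaining $L(\theta,X)$. Define
\[
\bar\theta(x)=E(\theta\,|\,X=x),\qquad\bar\theta_j(x)=E(\theta\,|\,X=x,J=j),
\]
with $\bar\theta_j(x)=\bar\theta(x)$ when $P(J=j\,|\,X=x)=0$. Add $\bar\theta_1,\ldots,\bar\theta_M$ to the list, which can only decrease $L$. Apply Theorem \ref{th-oracle} to the enlarged list, with $p=2$ and with $(\eps^2/25,25N^2)$ in place of $(\eps,N)$. Since $\bar\theta$ is the Bayes estimator,
\[
E\|\theta-\bar\theta\|^2\le E\|\theta-\bar\theta_J\|^2+\eps^2B/25 .
\]
By orthogonality, $E\|\bar\theta_J-\bar\theta\|^2\le\eps^2B/25$. Also $E\|\theta-\bar\theta_J\|^2\le E\|\theta-t_J\|^2\le B$. Thus $E\|\theta-\bar\theta\|^2\le2B$ and $E\|t_J-\bar\theta\|^2\le(1+\sqrt2)^2B$.

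Draw $\hj$ from the conditional law of $J$ given $X$, independently of $\theta$, as in Thompson sampling (compare the regret identity in \cite{RV16}). Then $E\|t_\hj-\theta\|^2=E\|t_J-\bar\theta\|^2+E\|\theta-\bar\theta\|^2$. Consequently,
\[
E\|t_\hj-\theta\|^2-E\|t_J-\theta\|^2=2E\langle t_J-\bar\theta,\theta-\bar\theta\rangle=2E\langle t_J-\bar\theta,\bar\theta_J-\bar\theta\rangle\le\eps B
\]
by the Cauchy--Schwarz inequality. Lemma \ref{lm-minimax} for selection rules completes the proof. \eop

\pf{Theorem \ref{th-minimax} and Corollary \ref{cor-1}}
For each $j$, put in the list an estimator which attains $\scrR(\Theta_j)$ within $\eps$ and one which attains $\scrR_q(\Theta_j)$ within $1$. On $\Theta_j$ we then have $R_2^2\le\scrR(\Theta_j)+\eps$ and $R_q^2\le\scrR_q(\Theta_j)+1$. Theorem \ref{th-minimax} follows from Theorem \ref{th-oracle} with $p=2$ and $2N$ in place of $N$. Corollary \ref{cor-1} is the case $p=q$ of Theorem \ref{th-oracle}. \eop

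\pf{Theorem \ref{th-four}}
Assume that $r=1\vee\sup_\Theta R_q$ is finite, and fix a finitely supported prior on $\Theta$. For $y\ge e$, apply Lemma \ref{lm-shift} with $D=ry$, $\rho=D/\log y$ and $H=q\log y$. Then $K\le\exp(4q+2q^2)$ and $\delta\le(y^{-1}\log y)^q$, so that
\[
P\{ry<\|\theta-\theta'\|\le2ry\}\le C_qMy^{-q/2}(\log y)^{q+1}\le C_{q,\gamma}My^{-\gamma}.
\]
Let $y_i=2^ieM^{1/\gamma}$. Since $\gamma>2$,
\[
E\|\theta-\theta'\|^2\le r^2y_0^2+C_{q,\gamma}Mr^2\sum_{i\ge0}y_i^{2-\gamma}\le C_{q,\gamma}M^{2/\gamma}r^2 .
\]
Lemma \ref{lm-minimax} gives (\ref{four}). For (\ref{union}), let $t_j$ nearly attain $\scrR_q(\Theta_j)$. \eop

\pf{Theorem \ref{th-fail}}
Consider the cube $\{-\mu,\mu\}^n$ with $\mu=\mu_n\to\infty$, and put $\lam=n\varphi(\mu)/\mu$. Under the uniform prior, the posterior mean of $\theta_i$ has the sign of $X_i$. Hence
\begin{equation}\label{cube}
\scrR(\{-\mu,\mu\}^n)\ge n\mu^2\Phi(-\mu)=(1+o(1))\mu^2\lam .
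\end{equation}
For $\theta$ in the cube, the variables $v_i=\theta_iX_i$ are independent $N(\mu^2,\mu^2)$ under $P_\theta$. Their density at $v$ is at most $(\lam/n)e^v$.

(i) Fix $\alpha\in(q/2,2)$ and choose $\mu\sim\sqrt{2\log n}$ so that $\lam=\mu^{-\alpha}$. Then (\ref{cube}) tends to infinity. Split the cube by the parity of the number of negative coordinates. On each half use Wagner's rule \cite{SB54}: take the signs of $X$, and if the parity is wrong, reverse the sign at the smallest $|X_i|$.

Let $U=\#\{i:v_i<0\}$, and let $U'\le U+1$ be the number of wrong signs in the estimate. If $U=0$, then $U'=0$. If $U=1$, then $U'=0$ unless $v_i<0$ and $v_j<|v_i|$ for some $i\ne j$. This event has probability at most
\[
\int_0^\infty\lam e^{-y}\min(1,\lam e^y)\,dy=\lam^2\log(e/\lam).
\]
If $U\ge2$, then $(U')^2\le5U(U-1)$, and $E_\theta U(U-1)\le\lam^2$. Therefore the $q$-th moment of the error is at most
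\[
(2\mu)^qE_\theta(U')^2\le C\mu^q\lam^2\log(e/\lam)=C\mu^{q-2\alpha}\log(e\mu^\alpha)\to0 .
\]

(ii) We use Gallager's random coding bound \cite{Gal65}. Identify the cube with $\mathbb F_2^n$, and subsets of $\{1,\ldots,n\}$ with their indicators. Let $\Gamma$ be a linear map from $\mathbb F_2^n$ to $\mathbb F_2^{\log_2M}$. Let the $\Theta_{n,j}$ be its nonempty level sets, repeated if there are fewer than $M$. On each level set, estimate $\theta$ by the point nearest to $X$. The set $S$ of wrong signs lies in $\ker\Gamma$ and satisfies $\sum_{i\in S}v_i\le0$. Thus
\[
e^{|S|}I\{S\ne\emptyset\}\le\Big(\sum_{\emptyset\ne S'\in\ker\Gamma}\ \prod_{i\in S'}e^{2-4v_i/3}\Big)^{1/2}.
\]
The law of the right-hand side does not depend on $\theta$. For uniformly random $\Gamma$, each nonempty $S'$ lies in the kernel with probability $1/M$. By Jensen's inequality, some $\Gamma$ therefore satisfies, for all $\theta$ in the cube,
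\[
E_\theta e^{|S|}I\{S\ne\emptyset\}\le M^{-1/2}\big\{E_\theta(1+e^{2-4v_1/3})^{1/2}\big\}^n\le M^{-1/2}e^{C_0\lam},
\]
where $C_0=\int e^v\{(1+e^{2-4v/3})^{1/2}-1\}\,dv<\infty$. Choose $\mu$ so that $\lam=(\log M)/(4C_0)$. The loss is $4\mu^2|S|$, and $|S|^{q/2}\le(q/2)^{q/2}e^{|S|}$. Hence $\scrR_q(\Theta_{n,j})\le2q\mu^2M^{-1/(2q)}$. Comparison with (\ref{cube}) completes the proof. \eop

\pf{Theorem \ref{th-log2}}
We apply the usual likelihood ratio bounds of channel coding \cite{VH94} to orthogonal signals. Let
\[
\ell=\log M,\quad\mu=\frac{\ell}{16\sqrt p},\quad n=\big\lceil e^{\mu^2/2+\ell/2}\big\rceil,\quad\alpha=e^{-8p}+2e^{-\ell/4}.
\]
Let $\Theta=\{\mu u_1,\ldots,\mu u_n\}$, where the $u_i$ are the coordinate vectors. The list consists of $0$ and the vectors $\mu u_i$ for the $M-1$ largest $X_i$, with repetitions if $n<M-1$. Thus $L\le\mu\le\ell$.

Put $\Lambda_i=\exp(\mu X_i-\mu^2/2)$, and suppose that $\theta=\mu u_i$. Then $\log\Lambda_i\sim N(\mu^2/2,\mu^2)$. It deviates from its mean by more than $\ell/4$ in a given direction with probability $\Phi(-4\sqrt p)\le e^{-8p}$. For $j\ne i$ we have $E_\theta\Lambda_j=1$. So the expected number of $j\ne i$ with $\log\Lambda_j\ge\mu^2/2-\ell/4$ is at most $e^{3\ell/4}$. By Markov's inequality, $\theta$ is missing from the list with probability at most $\alpha$. Hence $R_p^2\le\mu^2\alpha^{2/p}$.

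Under the uniform prior, any guess $\hat\imath(X)$ of the index is correct with probability at most
\[
e^{-8p}+\frac1n\sum_iE_0\Lambda_iI\big\{\hat\imath=i,\ \log\Lambda_i\le\mu^2/2+\ell/4\big\}\le e^{-8p}+e^{-\ell/4}\le\alpha .
\]
If $\pi_i(X)$ are the posterior probabilities, the Bayes risk is therefore
\[
\mu^2\Big\{1-E\sum_i\pi_i^2(X)\Big\}\ge\mu^2\Big\{1-E\max_i\pi_i(X)\Big\}\ge\mu^2(1-\alpha).
\]
Since $R_q^2+q\le\mu^2+A\ell^2/p=(1+256A)\mu^2$, it remains to bound $1-\alpha-\alpha^{2/p}$ away from zero. If $p\le\ell/32$, then $\alpha\le3e^{-8p}$, so that $\alpha\le\alpha^{2/p}\le3e^{-16}$. Otherwise $\alpha\le3e^{-\ell/4}\le e^{-\ell/8}$ for large $M$. In this case $\alpha\to0$, while $p\le\sqrt A\,\ell$ gives $\alpha^{2/p}\le\exp\{-1/(4\sqrt A)\}$. \eop

\pf{the bounds in Examples \ref{ex-hard} and \ref{ex-subset}}
Let $Z=X-\theta$. In both examples $M\le n+1$ and $R_q^2\le n+q$. Theorem \ref{th-select} thus applies with $N=(n+1)\vee\eps^{-1}$, and it remains to bound $R_q$.

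For hard thresholding, the loss is $A(\lam)+B(\lam)$, where
\[
A(\lam)=\sum_i\theta_i^2I\{|X_i|\le\lam\},\qquad B(\lam)=\sum_iZ_i^2I\{|X_i|>\lam\}
\]
are nondecreasing and nonincreasing respectively. Put $\lam_*=4\sqrt{\log n}$. Let $\lam_0$ be the first solution of $E_\theta A=E_\theta B$ in $[0,\lam_*]$, or $\lam_*$ if there is none. Put $b=E_\theta B(\lam_0)\ge E_\theta A(\lam_0)$.

Let $Y_i$ be the $i$-th term of $A(\lam_0)$, of $B(\lam_0)$ or of their sum. Then $Y_i\le36\log n$ if $|Z_i|\le\lam_*/2$, and $Y_i\le9Z_i^2$ otherwise. It follows that
\[
E_\theta Y_i^2\le36(\log n)E_\theta Y_i+\frac Cn,\qquad
E_\theta\exp\Big(\frac{Y_i}{72\log n}\Big)\le1+\frac{E_\theta Y_i}{36\log n}+\frac Cn .
\]
The second bound and independence give $R_q^2\le C(b+q\log n)$. By monotonicity, $L^2\ge\min\{A(\lam_0),B(\lam_0)\}$. Moreover, the event $\max_i|Z_i|\le\lam_*/2$ has probability at least $1-1/n$. On this event the loss is nondecreasing for $\lam\ge\lam_*$, so that $L^2\ge B(\lam_*)$. For either choice of $\lam_0$, Chebyshev's inequality now gives $P_\theta\{L^2\ge b/2\}\ge1/4$ when $b\ge C\log n$. Hence $b\le8R_2^2+C\log n$, which proves the bound in Example \ref{ex-hard}.

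For best subsets, let $d_k=\mathrm{dist}(\theta,S_k)$ and $y=\|t_k(X)-\theta\|$. Let $\xi_k$ be the largest norm of the projection of $Z$ onto the span of at most $2k$ columns. The definition of $t_k$ gives $y^2\le d_k^2+2\xi_k(y+d_k)$, so that $y\le d_k+2\xi_k$. By Gaussian concentration and the union bound, $(E\xi_k^q)^{2/q}\le C\{k\log(ed/k)+q\}$. Hence $R_q^2\le C\{\psi(\theta)+q\}$. \eop

\end{document}
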